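\documentclass{amsart}
\usepackage{amscd,amsmath,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\funcM}{\mathbf{M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Thin Clifford algebras as diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knus and Tignol proved that an embedding of an \'etale algebra with
involution in a central simple algebra with quadratic pair induces an
embedding of Clifford algebras, which respects the involutions and maps
the discriminant algebra onto the center. We give a short proof in
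arbitrary characteristic. Over a separable closure, the condition that
defines an embedding is the Clifford relation for an action on an
exterior algebra. The Clifford algebra of the \'etale algebra then
appears as the algebra of diagonal matrices, and all parts of the
theorem can be read off.
\end{abstract}

\maketitle

\section{Introduction}

In the thin geometry of Tits \cite{Tits74}, a quadric consists of $n$
pairs of points, and a maximal isotropic subspace is a choice of one
point in each pair. When a Galois group acts, the $2n$ points define an
\'etale algebra with involution $(L,\sigma_L)$, and the $2^n$ choices
define a second \'etale algebra $C(L,\sigma_L)$. The main theorem of
Knus and Tignol \cite[Theorem~4.8]{KT} explains why the latter should be
called a Clifford algebra: every embedding of $(L,\sigma_L)$ in a
central simple algebra with quadratic pair $(A,\sigma,f)$ of degree~$2n$
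induces an embedding of $C(L,\sigma_L)$ in $C(A,\sigma,f)$, compatible
with the involutions and the discriminants.

The purpose of this note is to derive the whole theorem from one
formula. The same $2^n$ choices index a basis of a spinor module, and
formula~\eqref{eq:weights} says that the generators coming from $L$ act
diagonally in this basis, with the expected eigenvalues. The embedding is
therefore the inclusion of the diagonal matrices in a product of two
matrix algebras. This inclusion is visibly multiplicative and injective,
and its image visibly contains the center. No induction is needed, and
no result on the dimension or the structure of Clifford algebras is
assumed.

Section~\ref{sec:Clifford} recalls the two Clifford constructions. The
theorem is stated and proved in Section~\ref{sec:embed}.

The proof in \cite{KT}, which is the only earlier one we know in this
generality, puts the embedding in a normal form, compares the kernels of
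two canonical maps, and proceeds by induction on~$n$. The assertion on
the center calls for another induction, which is only indicated there.
In characteristic different from~$2$, a related statement follows from
work of Tits \cite[Th\'eor\`eme~3]{Tits68}, as pointed out in \cite{KT},
and Fiori \cite{Fiori12}, \cite[Theorem~4.21]{Fiori17} obtains the
embedding by constructing a Galois-stable system of idempotents in the
Clifford algebra. In the theory of complex multiplication,
$C(L,\sigma_L)$ is known as the total reflex algebra, see \cite{AGHM}.
Our tools are classical. The spinor module is that of Chevalley
\cite[Ch.~II]{Chev}, which is also used later in \cite{KT} to study
isotropic ideals. Formula~\eqref{eq:weights} is a characteristic-free
form of the usual computation of the weights of the spin representation
\cite[\S20.1]{FH}. The idea of descending a homomorphism by means of
generators is taken from \cite[Principle~4.12]{KT}. Our contribution is
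the observation that these tools are enough.

\section{Clifford algebras}
\label{sec:Clifford}

We fix a field $F$ of any characteristic, a separable closure $F_s$ with
Galois group $\Gamma=\Gal(F_s/F)$, and an integer $n\geq1$. A subscript
$s$ indicates scalar extension to $F_s$; linear maps keep their names
after this extension. Algebra homomorphisms preserve~$1$. If $Y$ is a
finite $\Gamma$-set, $\funcM(Y)$ is the \'etale $F$-algebra of
equivariant functions $Y\to F_s$, so that $\funcM(Y)_s$ is the algebra of
all functions $Y\to F_s$, see \cite[\S18.A]{KMRT}.

\subsection{\'Etale algebras with involution}

Let $L$ be an \'etale $F$-algebra of dimension~$2n$ and let
$X=\Hom_{\text{$F$-alg}}(L,F_s)$. An \emph{involution} on $L$ is an
automorphism $\sigma_L$ of order~$2$ such that $\xi':=\xi\circ\sigma_L$
differs from $\xi$ for all $\xi\in X$. The primitive idempotents
$(e_\xi)_{\xi\in X}$ of $L_s$ form the basis dual to $X$, and
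$\sigma_L(e_\xi)=e_{\xi'}$.

A \emph{section} is a subset $\omega\subset X$ containing exactly one
element of each pair $\{\xi,\xi'\}$. Let $\Omega$ be the $\Gamma$-set of
sections. The \emph{Clifford algebra} of $(L,\sigma_L)$ and its canonical
linear map $c_L\colon L\to C(L,\sigma_L)$ are given by\footnote{In
\cite[\S4.1]{KT} this algebra is realized inside
$L^{\otimes n}=\funcM(X^n)$, as the algebra of symmetric functions
supported on the $n$-tuples that enumerate a section, and $c_L(x)$ is the
restriction of $\sum 1\otimes\cdots\otimes x\otimes\cdots\otimes1$ to
these $n$-tuples. Evaluation gives \eqref{eq:cL}.}
\begin{equation}
\label{eq:cL}
C(L,\sigma_L)=\funcM(\Omega),\qquad
c_L(x)(\omega)=\sum_{\xi\in\omega}\xi(x).
\end{equation}
The map $\omega\mapsto X\smallsetminus\omega=\{\xi'\mid\xi\in\omega\}$
induces an involution $\underline{\sigma_L}$ of $C(L,\sigma_L)$, and
$\underline{\sigma_L}\circ c_L=c_L\circ\sigma_L$ by \eqref{eq:cL}.

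Two sections belong to the same \emph{class} if they differ on an even
number of pairs. There are two classes. They form a $\Gamma$-set, whose
\'etale algebra is the \emph{discriminant} $\Delta(L)$. The canonical map
\[
\delta\colon\Delta(L)\hookrightarrow C(L,\sigma_L)
\]
is the inclusion of the functions that are constant on each class. (To
recover the usual discriminant of $L$, send the class of
$\{\xi_1,\ldots,\xi_n\}$ to the ordering
$(\xi_1,\xi'_1,\ldots,\xi_n,\xi'_n)$ of $X$, taken up to even
permutations.)

\begin{lem}
\label{lem:gen}
The algebra $C(L,\sigma_L)$ is generated by $c_L(L)$.
\end{lem}

\begin{proof}
This may be checked over $F_s$. By \eqref{eq:cL}, $c_L(e_\xi)$ is the
characteristic function of the set of sections containing $\xi$. Hence
$\prod_{\xi\in\omega}c_L(e_\xi)$ is the characteristic function of
$\{\omega\}$.
\end{proof}

\subsection{Quadratic pairs}

Let $A$ be a central simple $F$-algebra of degree~$2n$ with a quadratic
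pair $(\sigma,f)$ in the sense of \cite[\S5.B]{KMRT}. Thus $\sigma$ is an
$F$-linear involution and $f$ is a linear form on the space
$\Sym(A,\sigma)$ of symmetric elements. The Clifford algebra
$C(A,\sigma,f)$ of \cite[\S8.B]{KMRT} comes with a linear map
$c_A\colon A\to C(A,\sigma,f)$ and an involution $\underline\sigma$ such
that $\underline\sigma\circ c_A=c_A\circ\sigma$. These constructions
commute with scalar extension. We write $Z(A,\sigma,f)$ for the center of
$C(A,\sigma,f)$.

All we need beyond this is the meaning of these objects when $A=\End_FV$,
see \cite[(5.1), (5.11), (8.8)]{KMRT}. There is then a nonsingular
quadratic form $q$ on $V$, with polar form $b$, such that, if $v\otimes w$
denotes the endomorphism $y\mapsto v\,b(w,y)$,
\begin{equation}
\label{eq:pair}
\sigma(v\otimes w)=w\otimes v,\qquad
\Trd_A(v\otimes w)=b(v,w),\qquad
f(v\otimes v)=q(v).
\end{equation}
Moreover $C(A,\sigma,f)$ is the even part $C_0(V,q)$ of the algebra
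$C(V,q)$ generated by $V$ with the relations $v^2=q(v)$, and
\begin{equation}
\label{eq:cA}
c_A(v\otimes w)=vw.
\end{equation}

\section{Embeddings of Clifford algebras}
\label{sec:embed}

As in \cite[\S3.3]{KT}, an \emph{embedding}
$\varepsilon\colon(L,\sigma_L)\hookrightarrow(A,\sigma,f)$ is an
injective $F$-algebra homomorphism such that
\begin{enumerate}
\item[(a)] $\varepsilon\circ\sigma_L=\sigma\circ\varepsilon$;
\item[(b)] $f(a)=\Trd_A(\varepsilon(\ell)a)$ whenever
$a\in\Sym(A,\sigma)$, $\ell\in L$ and $\ell+\sigma_L(\ell)=1$.
\end{enumerate}
An embedding remains an embedding over $F_s$. Indeed, the solutions of
$\ell+\sigma_L(\ell)=1$ in $L_s$ form an affine subspace defined over $F$,
which is nonempty because it contains $\sum_{\xi\in\omega}e_\xi$ for any
section $\omega$. It is therefore the affine span of its $F$-points, and
the equation in (b) is affine in $\ell$ and linear in $a$.

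\begin{thm}[Knus--Tignol]
\label{thm:main}
Let $\varepsilon\colon(L,\sigma_L)\hookrightarrow(A,\sigma,f)$ be an
embedding, where $\dim_FL=\deg A=2n$. There is a unique $F$-algebra
homomorphism $C(\varepsilon)$ for which the square
\begin{equation}
\label{diag:main}
\begin{CD}
L @>{\varepsilon}>> A\\
@V{c_L}VV @VV{c_A}V\\
C(L,\sigma_L) @>{C(\varepsilon)}>> C(A,\sigma,f)
\end{CD}
\end{equation}
commutes. It is injective, it satisfies
$C(\varepsilon)\circ\underline{\sigma_L}=\underline\sigma\circ
C(\varepsilon)$, and $C(\varepsilon)\circ\delta$ is an isomorphism of
$\Delta(L)$ onto $Z(A,\sigma,f)$.
\end{thm}

We first describe the situation over a separably closed field. If
$(m_\omega)_{\omega\in\Omega}$ is a basis of a vector space and $g$ is a
function on $\Omega$, we let $\diag(g)$ denote the operator
$m_\omega\mapsto g(\omega)m_\omega$.

\begin{prop}
\label{prop:diag}
In the situation of Theorem~\ref{thm:main}, suppose $F=F_s$. There exist a
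vector space $S=S_0\oplus S_1$ with a basis $(m_\omega)_{\omega\in\Omega}$,
where $S_0$ and $S_1$ are spanned by the vectors indexed by the two
classes of sections, and an algebra isomorphism
\[
\rho\colon C(A,\sigma,f)\xrightarrow{\ \sim\ }\End_FS_0\times\End_FS_1
\]
such that
\begin{equation}
\label{eq:weights}
\rho\bigl(c_A(\varepsilon(x))\bigr)=\diag\bigl(c_L(x)\bigr)
\qquad\text{for all $x\in L$.}
\end{equation}
\end{prop}

\begin{proof}
Write $A=\End_FV$ and regard $\varepsilon$ as an inclusion. Choose a
section $\{\xi_1,\ldots,\xi_n\}$, let $e_i=e_{\xi_i}$ and
$e'_i=e_{\xi'_i}=\sigma(e_i)$, and set
\[
\ell=e_1+\cdots+e_n,\qquad U=\ell V,\qquad S={\textstyle\bigwedge}U.
\]
Let $S_0$ and $S_1$ be the even and odd parts of $S$. Since
$\ell+\sigma(\ell)=1$, condition~(b) applies to $\ell$ and
$a=v\otimes v$. By \eqref{eq:pair} it reads
\[
q(v)=b(\ell v,v)\qquad\text{for $v\in V$.}
\]
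Let $d_v$ be the contraction of $S$ by the linear form $b(v,\cdot)$ on
$U$. Thus $d_v(1)=0$, $d_v^2=0$, and
$d_v(u\wedge t)+u\wedge d_v(t)=b(v,u)\,t$ for $u\in U$, $t\in S$. The
operator
\[
\rho(v)\colon t\mapsto \ell v\wedge t+d_v(t)
\]
is linear in $v$ and has square $b(v,\ell v)=q(v)$. We thus obtain an
algebra homomorphism $\rho\colon C(V,q)\to\End_FS$.

The $2n$ nonzero orthogonal idempotents $e_i$, $e'_i$ act on a space of
dimension~$2n$, so each has rank one. Write $e_i=u_i\otimes w_i$; then
$e'_i=w_i\otimes u_i$. The vectors $u_i$ and $w_i$ span $e_iV$ and $e'_iV$
respectively. Hence $u_1,\ldots,u_n$ is a basis of $U$, and
\[
\ell u_i=u_i,\qquad \ell w_i=0,\qquad
b(w_i,u_j)=\delta_{ij},\qquad b(u_i,u_j)=0,
\]
the last two equations expressing that $e_iu_j=\delta_{ij}u_i$ and
$e'_iu_j=0$. Consequently, if $m$ is an exterior monomial in the $u_j$
with $j\neq i$, then
\begin{equation}
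\label{eq:action}
\rho(u_i)\colon\ m\mapsto u_i\wedge m\mapsto0
\qquad\text{and}\qquad
\rho(w_i)\colon\ u_i\wedge m\mapsto m\mapsto0.
\end{equation}

For $\omega\in\Omega$, let $m_\omega$ be the exterior product of the $u_i$
with $\xi_i\in\omega$, in increasing order of $i$. These monomials form a
basis of $S$, and two of them have degrees of the same parity if and only
if their sections are in the same class. By \eqref{eq:cA} we have
$c_A(e_i)=u_iw_i$ and $c_A(e'_i)=w_iu_i$. By \eqref{eq:action}, the first
of these elements fixes the monomials containing $u_i$ and kills the
others, while the second does the opposite. In other words, for every
$\xi\in X$,
\[
\rho\bigl(c_A(e_\xi)\bigr)m_\omega=
\begin{cases}
m_\omega&\text{if $\xi\in\omega$,}\\
0&\text{if $\xi\notin\omega$.}
\end{cases}
\]
This is \eqref{eq:weights} for $x=e_\xi$, and the general case follows by
linearity.

By \eqref{eq:weights} and Lemma~\ref{lem:gen}, the image of $\rho$
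contains all diagonal matrices. It also contains the operators
$\rho(u_i+w_i)$, which interchange $m$ and $u_i\wedge m$, and whose
products therefore permute the lines $Fm_\omega$ transitively. So it
contains all matrix units. Since $C(V,q)$ is spanned by the $2^{2n}$
ordered products of distinct vectors of a basis of $V$, and
$\dim\End_FS=2^{2n}$, the map $\rho$ is bijective. Finally, each $\rho(v)$
is an odd operator, so $\rho$ respects the gradings modulo~$2$ and maps
$C_0(V,q)$ onto $\End_FS_0\times\End_FS_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness follows from Lemma~\ref{lem:gen}. Apply
Proposition~\ref{prop:diag} over $F_s$, and consider the injective
$F_s$-algebra homomorphism
\[
\varphi=\rho^{-1}\circ\diag\colon
C(L,\sigma_L)_s\hookrightarrow C(A,\sigma,f)_s.
\]
By \eqref{eq:weights} we have $\varphi\circ c_L=c_A\circ\varepsilon$. In
particular $\varphi$ maps the generating subspace $c_L(L)$, hence all of
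$C(L,\sigma_L)$, into $C(A,\sigma,f)$. Its restriction is the required
embedding $C(\varepsilon)$.

As $C(L,\sigma_L)$ is commutative,
$C(\varepsilon)\circ\underline{\sigma_L}$ and
$\underline\sigma\circ C(\varepsilon)$ are both algebra homomorphisms.
By~(a), both send $c_L(x)$ to $c_A(\sigma(\varepsilon(x)))$, so they are
equal.

The center of $\End_{F_s}S_0\times\End_{F_s}S_1$ consists of the operators
that are scalar on $S_0$ and on $S_1$. These are the operators $\diag(g)$
with $g$ constant on each class of sections. Thus the injective
homomorphism $C(\varepsilon)\circ\delta$ has the center as its image after
scalar extension to $F_s$, hence already over~$F$.
\end{proof}

\begin{remark}
A matrix that commutes with all diagonal matrices is diagonal. The proof
therefore also shows, in every characteristic, that the image of
$C(\varepsilon)$ is its own centralizer in $C(A,\sigma,f)$. On the
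geometric side, the point of the Severi--Brauer variety of $C(A,\sigma,f)$
attached to a section $\omega$ in \cite[\S4.4]{KT} is the right ideal
\[
\{y\in C(A,\sigma,f)_s\mid
\varphi(g)y=g(\omega)y\text{ for all $g\in C(L,\sigma_L)$}\}.
\]
Under $\rho$ it becomes $\Hom_{F_s}(S_j,F_sm_\omega)$, where
$m_\omega\in S_j$. The Clifford set $\Omega$ is thus embedded as the set of
coordinate points of $\mathbb P(S_0)\sqcup\mathbb P(S_1)$.
\end{remark}

\begin{remark}
We have not used the normal form of \cite[Proposition~3.7]{KT}, the
product formulas of \cite[Propositions~4.2 and~4.4]{KT}, or the kernels of
$c_L$ and $c_A$. Fiori's idempotents are, in our notation, the products
$\prod_{\xi\in\omega}c_A(\varepsilon(e_\xi))$. A proof that starts from
these products has to show that the factors commute, that the products
are orthogonal idempotents with sum~$1$ and that none of them vanishes,
and it must then identify the center by a separate argument. Here they are
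the diagonal matrix units, and \eqref{eq:weights} takes the place of all
these verifications.
\end{remark}

\end{document}
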